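# EXACT FREQUENTIST OPTIMALITY OF A BAYESIAN WAVELET SHRINKAGE RULE FOR NOISE OF UNKNOWN FORM

Claude

*Autonomous unpublished manuscript*

We consider nonparametric regression with i.i.d. errors whose distribution is unknown and need not have any moments. We construct a single Bayesian wavelet shrinkage rule that is asymptotically minimax, constant included, on every Besov ball $B^r_{p,q}(A)$ with $r>1/p$ and for every error distribution with finite Fisher information $I$. Its maximal risk is asymptotically the Gaussian minimax risk for noise variance $1/I$. When $I=\infty$, the risk is $o(n^{-2r/(2r+1)})$.

The rule is a posterior mean under a hierarchical prior, computed from score-transformed observations. We also show that, for nonnormal errors with finite variance and information, no rule that shrinks each untransformed coefficient separately can attain the minimax constant.

*AMS subject classifications.* Primary 62G08; secondary 62C10, 62C20, 62G35.
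*Key words and phrases.* Bayesian models, Besov spaces, exact minimax risk, Fisher information, wavelet shrinkage.

**1. Introduction.** Bayesian shrinkage of wavelet coefficients is a standard way to recover a function $f$ in the model

$$Y_i=f(i/n)+Z_i,\qquad i=1,\dots,n,\quad n=2^J, \tag{1.1}$$

where the $Z_i$ are i.i.d. with distribution $P$. For normal errors its frequentist theory is well developed [1, 19]. The minimax rate on a Besov ball of smoothness $r$ is $\rho_n=n^{-2r/(2r+1)}$ [9], and Zhang [28] gave an empirical Bayes rule that attains the minimax constant on all such balls at once.

Pensky [24] studied posterior means when $P$ is not normal. Her main result, Theorem 1 of [24], gives the rate $\rho_n$ on $B^r_{p,q}(A)$ for $p\ge2$ and $r>1/2$. For $1\le p<2$ her bounds lose at least a power of $\ln n$. The errors are assumed symmetric with four moments, the errors of the coarse coefficients are modeled as exactly normal, and the prior depends on $r$ and $p$.

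Some of these restrictions have been removed for other estimators. Averkamp and Houdré [2] obtained the rate $\rho_n$ for nonadaptive thresholding, using a median filter when the tails are heavy. Brown, Cai and Zhou [4] and Cai and Zhou [5] obtained adaptive estimators from local medians, with a logarithmic loss for $p<2$. They need an error density $\eta$ that is positive and smooth at the median. They also observe that other Gaussian procedures, including that of [28], can be applied to the medians of sufficiently smooth signals. The effective variance is then $1/(4\eta^2(0))$, which in general exceeds the inverse Fisher information. More recently, adaptive rates were obtained for subexponential noise [21], and rates on a prescribed class for noise with finite variance [20].

For Sobolev ellipsoids, on which linear rules are asymptotically minimax, sharp constants for general noise go back to Golubev [12] and Efromovich [10]; we claim no priority in that case. Grama and Nussbaum [13] proved asymptotic equivalence with a Gaussian model for known $P$ and Hölder smoothness above $1/2$. Adaptation to an unknown error distribution is classical in parametric models [3, 26] and has been developed for kernel and local polynomial regression [22, 27]. We know of no estimator that attains the minimax constant throughout the Besov scale when $P$ is unknown.

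This paper provides one, and it strengthens the main result of [24] in four ways. First, the rate $\rho_n$ holds without logarithmic loss for all $0<p,q\le\infty$ and $r>1/p$. Second, the rule uses no knowledge of $r$, $p$, $q$, $A$ or $P$. Third, the errors need only be centered, and no model for the errors of the coefficients is postulated. Fourth, the maximal risk is asymptotically equal to the minimax risk of a statistician who knows both the ball and $P$. Our rule is not one of those in [24], and Theorem 3 shows that this is unavoidable if the constant is to be attained.

Section 2 defines the rule and Section 3 states the results. Section 4 compares them with earlier work and gives the origins of the ideas we use. All proofs are in Section 5.

**2. The Bayesian model.** Let $\{1\}\cup\{\psi_{jk}:j\ge0,\ 0\le k<2^j\}$ be an orthonormal basis of $L^2[0,1]$ such that, for some integer $S$ and constant $C$,

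$$\operatorname{supp}\psi_{jk}\subset[2^{-j}(k-S),2^{-j}(k+S)],\qquad |\psi_{jk}|\le C2^{j/2},\qquad \operatorname{Lip}(\psi_{jk})\le C2^{3j/2}. \tag{2.1}$$

Lipschitz boundary-corrected wavelets [7] qualify, after the coarsest scaling space is given an orthonormal basis that contains the constant function. Write $\bar\theta=\int f$ and $\theta_{jk}=\langle f,\psi_{jk}\rangle$. The ball $\mathcal B=B^r_{p,q}(A)$ consists of the continuous $f$ with

$$|\bar\theta|\le A,\qquad \big\|\big(2^{j(r+1/2-1/p)}\|\theta_{j\cdot}\|_p\big)_{j\ge0}\big\|_q\le A.$$

For wavelets of regularity greater than $r$, this is a ball of the usual Besov space in an equivalent (quasi-)norm.

We identify $x\in\mathbb R^n$ with the step function equal to $x_i$ on the cell $((i-1)/n,i/n]$, and write $\|\cdot\|$ for the $L^2$ norm. Put

$$\ell=\ln n,\quad \epsilon=e^{-\ell^{1/2}},\quad \delta=e^{-\ell^{1/4}},\quad \pi_n=e^{-\ell^2},\quad \mathcal J=\{j\ge0:2^j\le n\epsilon^{10}\}.$$

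*Pilot estimator.* Let $m$ be the power of two in $[\ell^2,2\ell^2)$, and divide $[0,1]$ into bins of $2m$ cells. Split the sample into two halves according to the parity of $i$. For each half, form the step function whose value on a bin is the lower median of the $m$ responses from that half in the bin. Keep its integral, soft threshold its coefficients at the levels $j\in\mathcal J$ at $\ell^2/\sqrt n$, and discard the other levels. This gives two pilot functions. Let $g_i$ be the average over the $i$th cell of the pilot built from the half that does not contain $i$, and put $\hat U_i=Y_i-g_i$.

*Transformed observations.* Fix a sequence $h_1,h_2,\dots$ of compactly supported $C^2$ functions such that every compactly supported $C^1$ function is a uniform limit, together with its derivative, of members of the sequence. Cubic splines with rational knots and coefficients are an example. Let

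$$\mathcal H_n=\{\pm h_l:\ l\le n,\ \max(\|h_l\|_\infty,\|h_l'\|_\infty,\|h_l''\|_\infty)\le\ell\}.$$

For $h\in\mathcal H_n$, let $\hat a(h)$ be the sample mean of the $h'(\hat U_i)$, and let $\hat d^2(h)$ be $1/\ell$ plus the empirical variance of the $h(\hat U_i)$. Let $\hat h$ maximize $\hat a(h)/\hat d(h)$. With $\hat a=\hat a(\hat h)$ and $\hat d=\hat d(\hat h)$, define

$$X_i=g_i+\frac{\hat h(\hat U_i)+\ell^{-1/2}\varsigma_i}{\hat a},\qquad \hat\sigma=\frac{\hat d}{\hat a}, \tag{2.2}$$

where the $\varsigma_i$ are independent symmetric random signs. The standardized data and parameters are

$$y_{jk}=\sqrt n\,\langle X,\psi_{jk}\rangle/\hat\sigma,\qquad w_{jk}=\sqrt n\,\theta_{jk}/\hat\sigma .$$

*Prior and posterior.* The working error model treats the $y_{jk}$ as independent $N(w_{jk},1)$ variables. Levels are a priori independent. At level $j$, given a distribution $H$, the $w_{jk}$ are i.i.d. from

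$$G_H=(1-\pi_n)H+\pi_n\xi, \tag{2.3}$$

where $\xi$ is the standard Cauchy distribution.

Let $H_0$ be the point mass at zero. Let $\Pi_0$ be the uniform distribution on the simplex of probability measures on the grid $\epsilon\mathbb Z\cap[-1/\epsilon,1/\epsilon]$. The prior for $H$ is a mixture of an atom at $H_0$ and $\Pi_0$, with odds $\exp(2^j\delta)$ in favor of the atom. For $H=H_0$, (2.3) is a prior of the type used in [24].

Let $t_H(y)$ be the posterior mean of $w$ when $w\sim G_H$ and $y\mid w\sim N(w,1)$. If $\Pi_j$ denotes the posterior of $H$ at level $j$, then the posterior mean of $w_{jk}$ and the resulting estimator of $\theta_{jk}$ are

$$\hat w_{jk}=\int t_H(y_{jk})\,\Pi_j(dH),\qquad \hat\theta_{jk}=\hat\sigma\hat w_{jk}/\sqrt n. \tag{2.4}$$

It remains to estimate $\bar\theta$. Let $\chi(z)=z$ or $\chi(z)=\tanh z$, according to the way the errors are centered; see (A3) below. With $\bar g=n^{-1}\sum g_i$, let $\hat\theta_0$ solve $\sum_i\chi(\hat U_i+\bar g-\hat\theta_0)=0$. For $\chi(z)=z$, this is the sample mean of the $Y_i$. Our estimator $\hat f$ is

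$$\hat\theta_0+\sum_{j\in\mathcal J}\sum_k\hat\theta_{jk}\psi_{jk},\quad\text{truncated to }[-\ell,\ell]. \tag{2.5}$$

If any step is undefined, we put $\hat f=0$.

**3. Asymptotic optimality.**

3.1. *Assumptions.* Let $\mathcal P$ be a nonempty class of error distributions. We assume the following.

(A1) $0<p,q\le\infty$, $r>1/p$ and $A>0$.

(A2) $\mathcal P$ is compact for weak convergence. In particular, it may consist of one distribution.

(A3) $E\chi(Z_1)=0$ for all $P\in\mathcal P$, and $\sup_{P\in\mathcal P}E\chi^2(Z_1)<\infty$.

The Fisher information of an arbitrary distribution is

$$I(P)=\sup_h\frac{(Eh'(Z_1))^2}{Eh^2(Z_1)}, \tag{3.1}$$

where $h$ ranges over compactly supported $C^1$ functions and $0/0=0$. By Theorem 4.2 in Chapter 4 of [15], $I(P)$ is finite if and only if $P$ has an absolutely continuous density $\eta$ with $\int(\eta')^2/\eta<\infty$, and it then equals this integral.

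Put $I=\inf_{P\in\mathcal P}I(P)$. By (A2), there is $K_0$ such that $P([-K_0,K_0])\ge3/4$ for all $P\in\mathcal P$. Taking $h$ in (3.1) with $|h'|\le1$ and $h'=1$ on $[-K_0,K_0]$ shows that $I>0$.

REMARK 1. Condition (A3) is used only to estimate the number $\bar\theta$. With $\chi=\tanh$, it holds for every symmetric distribution, and for exactly one translate of any distribution.

REMARK 2. The signs in (2.2) keep the noise variance away from zero. Averaging $\hat f$ over them gives a nonrandomized estimator whose risk is no larger.

Let $b(G,s)$ be the Bayes risk, under squared error, for estimating $\theta\sim G$ from an observation $N(\theta,s^2)$. Let $G_{f,j}$ be the empirical distribution of $\theta_{jk}$, $0\le k<2^j$, and define

$$\mathcal R(f,s)=\sum_{j\ge0}2^j\,b(G_{f,j},s),\qquad \mathcal R(s)=\sup_{f\in\mathcal B}\mathcal R(f,s). \tag{3.2}$$

Thus $\mathcal R(f,s)$ is the risk, in Gaussian noise of level $s$, of an oracle that uses the best scalar rule for $f$ at each level. As $s\to0$, $\mathcal R(s)$ is equivalent to the minimax risk on $\mathcal B$ in white noise of level $s$ [9, 28]. Our proofs do not use this equivalence. Finally, put

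$$R_n(\mathcal P,\tilde f)=\sup_{P\in\mathcal P}\sup_{f\in\mathcal B}E\|\tilde f-f\|^2,\qquad R_n^*(\mathcal P)=\inf_{\tilde f}R_n(\mathcal P,\tilde f).$$

The infimum is over all estimators, including those that depend on $\mathcal B$ and $\mathcal P$.

3.2. *Exact optimality in Besov spaces.*

THEOREM 1. *Let* (A1)–(A3) *hold. If $I<\infty$, then as $n\to\infty$*

$$R_n(\mathcal P,\hat f)\sim R_n^*(\mathcal P)\sim\mathcal R\big(1/\sqrt{nI}\big)\asymp n^{-2r/(2r+1)}. \tag{3.3}$$

*If $I=\infty$, then $R_n(\mathcal P,\hat f)=o(n^{-2r/(2r+1)})$.*

Taking $\mathcal P=\{P\}$ gives the following statement, which covers all the error distributions and Besov balls of [24].

COROLLARY 1. *Let* (A1) *hold. Let $P$ be symmetric and $\chi=\tanh$, or let $P$ have mean zero and finite variance and $\chi(z)=z$. Then $R_n(\{P\},\hat f)=O(\rho_n)$. The minimax risk is of exact order $\rho_n$ if and only if $I(P)<\infty$, and in that case $R_n(\{P\},\hat f)/R_n^*(\{P\})\to1$.*

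The class $\mathcal P_\sigma$ of all distributions with mean zero and variance at most $\sigma^2$ is weakly compact. By the information inequality, $I(P)$ is minimized on it by $N(0,\sigma^2)$. Hence two moments suffice for the Gaussian constant, uniformly in $P$.

COROLLARY 2. *Under* (A1), *with $\chi(z)=z$, we have $R_n(\mathcal P_\sigma,\hat f)\sim R_n^*(\mathcal P_\sigma)\sim R_n^*(\{N(0,\sigma^2)\})$.*

The upper bound in Theorem 1 comes from an oracle inequality that holds function by function.

THEOREM 2. *Let* (A1)–(A3) *hold and let $\sigma^2>1/I$. There are $C,c>0$ such that, for all large $n$, all $f\in\mathcal B$ and all $P\in\mathcal P$,*

$$E\|\hat f-f\|^2\le\mathcal R(f,\sigma/\sqrt n)+C\rho_n\exp\{-c(\ln n)^{1/4}\}. \tag{3.4}$$

3.3. *Suboptimal rules.* Call $\tilde f$ *coefficientwise* if its wavelet coefficients have the form $t_{jk}(\sum_i\gamma_{jk,i}Y_i)$, with nonrandom functions $t_{jk}$ and nonrandom weights satisfying

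$$\sum_i\big(\gamma_{jk,i}-n^{-1/2}\psi_{jk}(i/n)\big)^2\to0\quad\text{uniformly in $j,k$ with }2^j=O(n^{1/(2r+1)}). \tag{3.5}$$

The functions $t_{jk}$ may depend on $n$, $\mathcal B$ and $P$. Condition (3.5) is the usual approximation property of the discrete wavelet transform. The class therefore includes posterior means with fixed hyperparameters, as in [24], whatever prior and working error density are used.

THEOREM 3. *Let* (A1) *hold, and let $P$ have mean zero, variance $\sigma^2<\infty$ and $I(P)<\infty$. Every sequence of coefficientwise estimators satisfies*

$$R_n(\{P\},\tilde f)\ge(1-o(1))\,\mathcal R(\sigma/\sqrt n).$$

*If $P$ is not normal, then $\liminf_n R_n(\{P\},\tilde f)/R_n^*(\{P\})>1$.*

**4. Discussion.**

4.1. *Comparison with earlier results.* Table 1 lists the closest results on Besov balls.

TABLE 1
*Optimality results on Besov balls*

| Source | Errors | Adaptive to the ball | Conclusion |
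|---|---|---|---|
| [28] | normal | yes | minimax constant |
| [24] | symmetric, four moments | no | rate for $p\ge2$; at least a logarithmic loss for $p<2$ |
| [2] | symmetric, moment conditions | no | rate |
| [4, 5] | density regular at the median, some moment | yes | rate for $p\ge2$; logarithmic loss for $p<2$ |
| Theorem 1 | arbitrary, centered | yes | minimax constant if $I<\infty$; $o(\rho_n)$ otherwise |

By Theorems 1 and 3, a coefficientwise rule needs asymptotically at least $\sigma^2I(P)$ times as many observations as $\hat f$, if both are measured against the Gaussian benchmark $\mathcal R$. This factor is $2$ for double-exponential errors and $5/4$ for Student $t_5$ errors. For standard Cauchy errors, $\hat f$ has asymptotically the minimax risk of normal regression with variance $2$.

The results are asymptotic. The sequences $\epsilon$, $\delta$ and $\pi_n$ were chosen to simplify the proofs, and we make no claim about computation or moderate samples. When $I=\infty$, we do not determine the minimax rate.

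4.2. *Origins of the method.* The pilot is a version of the median estimator of [4]. Formula (2.2) is a one-step correction with sample splitting, in the tradition of [3, 22, 26]. Pseudo-observations were used for robust wavelet regression in [23], and the choice of $\hat h$ is a form of score matching (compare [11]).

The benchmark (3.2) is from [9, 28], and the lower bound follows the minimax Bayes method of [9]. The atom at $H_0$ is a Bayesian counterpart of the switch to thresholding in [28]. The passage from closeness of marginal densities to small regret follows the strategy of [17]. Hierarchical Bayes rules for compound decisions are studied in [8, 16], and empirical Bayes rules for approximately normal data in [6].

What we add is a regret bound, Lemma 5, that is deterministic, allows unbounded means, and is small enough on sparse levels to be summed over the whole Besov scale. It asks so little of the noise that it applies after a data-driven transformation of the observations.

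**5. Proofs.** Throughout, $n$ is large. The positive constants $C$ and $c$ may change from line to line and do not depend on $n$, $f\in\mathcal B$ or $P\in\mathcal P$. For all such constants,

$$\ell^C=o(\delta^{-c}),\qquad \delta^{-C}=o(\epsilon^{-c}),\qquad \epsilon^{-C}=o(n^c).$$

An event is *overwhelming* if its probability is at least $1-Ce^{-c\ell^2}$. An intersection of $n^C$ such events, with common constants, is overwhelming. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\zeta$ for a standard normal variable.

Put $\bar p=\min(p,2)$, $\alpha=\bar p(r+1/2)$, $r'=r+1/2-1/\bar p$, $N(s)=s^{-2/(2r+1)}$ and $N^*=n\rho_n=N(n^{-1/2})$. By (A1), $\alpha>1$ and $2\min(r',1)>2r/(2r+1)$. For $f\in\mathcal B$, Hölder's inequality gives

$$2^{-j}\sum_k|\theta_{jk}/s|^{\bar p}\le A^{\bar p}\big(N(s)/2^j\big)^\alpha,\qquad \|\theta_{j\cdot}\|_2\le A2^{-jr'}. \tag{5.1}$$

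In particular,

$$\sum_{j\notin\mathcal J}\|\theta_{j\cdot}\|_2^2\le n^{-c}\rho_n. \tag{5.2}$$

Summing two geometric series gives

$$\sum_j2^j\min\{x,(N^*/2^j)^\alpha\}\le CN^*x^{1-1/\alpha},\qquad 0<x\le1. \tag{5.3}$$

The proof of Theorem 2 uses Lemmas 1–5.

LEMMA 1. *Let $\omega(x)=\sup\{|f(x')-f(x)|:|x'-x|\le t\}$, where $t=4\ell^2/n$. Then $\|f\|_\infty\le C$, $\|\omega\|_\infty\le n^{-c}$ and $\|\omega\|^2\le n^{-c}\rho_n$.*

PROOF. By (2.1), the function $f_j=\sum_k\theta_{jk}\psi_{jk}$ is bounded by $C2^{-j(r-1/p)}$. This proves the first claim. The oscillation of $f_j$ within distance $t$ of $x$ is at most

$$C2^{j/2}\min(1,2^jt)\max\{|\theta_{jk}|:|x-2^{-j}k|\le S2^{-j}+t\}.$$

Let $u\ge\max(p,1)$ and $\beta=r-1/p+1/u$. Since $\|\theta_{j\cdot}\|_u\le\|\theta_{j\cdot}\|_p$, the $L^u$ norm of this bound is at most $C2^{-j\beta}\min(1,2^jt)(1+2^jt)^{1/u}$. As $\beta>1/u$, summation over $j$ gives $\|\omega\|_u\le Ct^{\min(\beta,1)}\ln(e/t)$. Now take $u=\infty$, and then $u=\max(p,2)$, for which $\beta=r'$. $\square$

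LEMMA 2. (i) *$b(G,s)$ is nondecreasing in $s$, and $\mathcal R(s)\le\mathcal R(ts)\le t^2\mathcal R(s)$ for $t\ge1$.*

(ii) *$\mathcal R(s)\asymp s^{4r/(2r+1)}$ as $s\to0$. For $f\in\mathcal B$, the levels outside*

$$\mathcal W_K=\{j:2^{-K}\le2^j/N(s)\le2^K\}$$

*contribute at most $C2^{-cK}s^{4r/(2r+1)}$ to $\mathcal R(f,s)$.*

(iii) *If $G$ and $G'$ are at total variation distance at most $\tau\le1$, then $b(G,1)\le b(G',1)+7\sqrt\tau$.*

(iv) *$b(G,ts)\ge b(G,s)+(1-t^{-2})\,b^2(G,s)/s^2$ for $t>1$.*

PROOF. (i) Adding noise cannot decrease the Bayes risk. Also $\mathcal R(f,ts)=t^2\mathcal R(f/t,s)$, and $f/t\in\mathcal B$.

(ii) We always have $b(G,s)\le s^2$, which handles the levels with $2^j\le N(s)$. Soft thresholding of $N(w,1)$ at $\lambda$ has risk at most $e^{-\lambda^2/2}+\min(w^2,1+\lambda^2)$ ([18], Chapter 8). For $2^j>N(s)$, take $\lambda^2=2\alpha\ln(2^j/N(s))$. By (5.1),

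$$b(G_{f,j},s)\le Cs^2\{1+\ln(2^j/N(s))\}(N(s)/2^j)^\alpha .$$

Since $\alpha>1$ and $s^2N(s)=s^{4r/(2r+1)}$, both upper bounds follow. For the lower bound, take the largest $j$ with $2^{j(r+1/2)}s\le A$. Let half of the coefficients at this level equal $s$ and half equal $-s$, and let all others vanish.

(iii) Write the Bayes rule for $G'$ as $y+v(y)$. Since $v(y)=-E(\zeta\mid y)$, we have $Ev^4(y)\le3$. Truncating $v$ to $[-\lambda,\lambda]$ therefore increases the Bayes risk under $G'$ by at most $3/\lambda^2$. The truncated rule has risk at most $(1+\lambda)^2$ at every parameter value. Hence $b(G,1)\le b(G',1)+3/\lambda^2+\tau(1+\lambda)^2$. Take $\lambda=\tau^{-1/4}$.

(iv) One observation with variance $s^2$ is equivalent to two independent observations with variances $t^2s^2$ and $s_2^2=s^2/(1-t^{-2})$. Let $V$ be the posterior variance given the first. A linear update using the second has conditional risk $Vs_2^2/(V+s_2^2)$, which is concave in $V$. Jensen's inequality gives $1/b(G,s)\ge1/b(G,ts)+1/s_2^2$ whenever $b(G,s)>0$. Together with (i), this proves the claim. $\square$

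LEMMA 3. *There is a number $\mu\in[-K_0,K_0]$, depending only on $n$ and $P$, such that each of the two pilot functions $g$ satisfies, on an overwhelming event,*

$$\|f+\mu-g\|^2\le\ell^C\rho_n,\qquad \|f+\mu-g\|_\infty\le n^{-c}.$$

PROOF. Fix one half of the sample, and let $W_\nu$ be the median of its errors in bin $\nu$. By monotonicity of the median, the step function of medians equals $f+W+e$. Here $W$ is the step function with values $W_\nu$, and $|e|\le\omega$.

Hoeffding's inequality gives $\Pr(|W_\nu|>K_0)\le e^{-m/8}$. We may thus replace each $W_\nu$ by its truncation to $[-K_0,K_0]$. The truncated variables are i.i.d., and we let $\mu$ be their mean.

The inner product of $W-\mu$ with a basis function has the form $\sum_\nu a_\nu(W_\nu-\mu)$, with $\sum a_\nu^2\le2m/n\le4\ell^2/n$. By Hoeffding's inequality, on an overwhelming event all the inner products that we use are at most $\lambda=\ell^2/\sqrt n$ in absolute value.

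If $|x|\le\lambda$, then soft thresholding of $\theta+x$ at $\lambda$ has error at most $\min(|\theta|,2\lambda)$. Soft thresholding is also 1-Lipschitz. So for $j\in\mathcal J$ the pilot coefficient has error at most

$$|\langle e,\psi_{jk}\rangle|+\min(|\theta_{jk}|,2\lambda).$$

The constant term has error at most $\lambda+\|\omega\|$. By (5.1) and (5.3), $\sum_{j,k}\min(\theta_{jk}^2,4\lambda^2)\le C\ell^4\rho_n$. Bessel's inequality, Lemma 1 and (5.2) now give the first bound.

In the supremum norm, a level $j\in\mathcal J$ contributes at most

$$C\|\omega\|_\infty+C\min(2^{-j(r-1/p)},2^{j/2}\lambda),$$

and a level $j\notin\mathcal J$ contributes at most $C2^{-j(r-1/p)}$. The sum of these bounds is at most $n^{-c}$. $\square$

For vectors $w,z\in\mathbb R^N$, define the discrepancy

$$D(w,z)=\sup_{\mathcal I,\,t}\Big|\frac1N\sum_{k:\,w_k\in\mathcal I}\big(1\{z_k\le t\}-\Phi(t)\big)\Big|,$$

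where $\mathcal I$ ranges over intervals and $t$ over $\mathbb R$.

LEMMA 4. *Let $\sigma^2>1/I$. The following statements hold on an overwhelming event.*

(i) *$\ell^{-3/2}\le\hat\sigma\le\sigma$.*

(ii) *For $j\in\mathcal J$, $y_{jk}=w_{jk}+z_{jk}+e_{jk}$, where $|z_{jk}|\le\ell$ and $\sum_{j,k}e_{jk}^2\le n^{-c}N^*$.*

(iii) *$D(w_{j\cdot},z_{j\cdot})\le\epsilon^4$ for every $j\in\mathcal J$ with $2^j\ge\epsilon^{-10}$.*

(iv) *If $\chi=\tanh$, then $(\hat\theta_0-\bar\theta)^2\le n^{-c}\rho_n$.*

PROOF. Put $U_i=Z_i-\mu$ and $\Delta_i=f(i/n)+\mu-g_i$, so that $\hat U_i=U_i+\Delta_i$. By Lemmas 1 and 3, on an overwhelming event,

$$\|\Delta\|^2\le\ell^C\rho_n,\qquad \max_i|\Delta_i|\le n^{-c}. \tag{5.4}$$

For $i$ in one half of the sample, $\Delta_i$ depends only on the other half. We may therefore condition on that other half and apply Hoeffding's inequality, and then exchange the halves. For fixed weights with $\sum c_i^2\le1$ and a fixed function $F$ with $|F|\le\ell$, this gives, on an overwhelming event,

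$$\Big|\sum_ic_i\{F(U_i)-EF(U_i)\}\Delta_i\Big|\le n^{-c}. \tag{5.5}$$

(i) Let $a(h)=Eh'(U_1)$ and $d^2(h)=1/\ell+\operatorname{Var}h(U_1)$. Hoeffding's inequality and (5.4) give, on an overwhelming event,

$$\max_{h\in\mathcal H_n}\big(|\hat a(h)-a(h)|+|\hat d(h)-d(h)|\big)\le n^{-c}. \tag{5.6}$$

Choose $I'$ with $\sigma^{-2}<I'<I$. The law of $U_1$ belongs to the weakly compact set of translates of members of $\mathcal P$ by at most $K_0$. By (3.1) and translation invariance of the information, this set is covered by the weakly open sets

$$\Big\{Q:\Big(\int h_l'\,dQ\Big)^2>I'\Big(\int h_l^2\,dQ+1/\nu\Big)\Big\},\qquad l,\nu\ge1 .$$

Take a finite subcover. For large $n$, each $h_l$ in it belongs to $\mathcal H_n$ and each $\nu$ in it is at most $\ell$. Hence $\max_{h\in\mathcal H_n}a(h)/d(h)\ge\sqrt{I'}$, and (5.6) gives $\hat\sigma\le\sigma$.

The lower bound on $\hat\sigma$ follows from $\hat d\ge\ell^{-1/2}$ and $\hat a\le\ell$. We also obtain $\hat a=\hat d/\hat\sigma\ge\ell^{-1/2}/\sigma$.

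(ii) For $h\in\mathcal H_n$, put

$$V_i(h)=h(U_i)-Eh(U_1)+\ell^{-1/2}\varsigma_i,\qquad \tilde V_i(h)=\{h'(U_i)-a(h)\}\Delta_i .$$

Taylor's formula applied to (2.2) gives

$$X_i=f(i/n)+\mathrm{const}+\frac{V_i(\hat h)+\tilde V_i(\hat h)}{\hat a}+\Big(\frac{a(\hat h)}{\hat a}-1\Big)\Delta_i+O\Big(\frac{\ell\Delta_i^2}{\hat a}\Big), \tag{5.7}$$

where the constant does not depend on $i$ and so does not affect $y_{jk}$. Let $c_{jk,i}$ be $\sqrt n$ times the integral of $\psi_{jk}$ over the $i$th cell, and define

$$z_{jk}=\hat d^{-1}\sum_ic_{jk,i}\{V_i(\hat h)+\tilde V_i(\hat h)\}.$$

By (5.4) and (5.6), the last two terms of (5.7) have squared norm at most $n^{-c}\rho_n$. By Lemma 1, so does the difference between $f$ and the step function with values $f(i/n)$. Bessel's inequality and (i) give the bound on $\sum e_{jk}^2$.

For $j\in\mathcal J$, (2.1) implies

$$\max_i|c_{jk,i}|\le C\epsilon^5,\qquad 1-C\epsilon^{20}\le\sum_ic_{jk,i}^2\le1 .$$

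Indeed, the sum is the squared norm of the projection of $\psi_{jk}$ on the step functions, and the projection error has squared norm at most $C(2^j/n)^2$.

For fixed $h$, put $z^0_{jk}(h)=\sum_ic_{jk,i}V_i(h)/d(h)$. This is a sum of independent centered variables bounded by $C\ell^{3/2}\epsilon^5$, and its variance is $\sum_ic_{jk,i}^2$. By Bernstein's inequality, on an overwhelming event $|z_{jk}^0(h)|\le\ell/2$ for all $h\in\mathcal H_n$, $j\in\mathcal J$ and $k$. Applying (5.5) to each $h$, $j$, $k$, and using (5.6), we obtain

$$|z_{jk}-z_{jk}^0(\hat h)|\le n^{-c}. \tag{5.8}$$

In particular, $|z_{jk}|\le\ell$.

(iii) Fix $h$ and $j$, and put $N=2^j$. By the Berry–Esseen theorem, the distribution function of $z^0_{jk}(h)$ is uniformly within $C\ell^{3/2}\epsilon^5$ of $\Phi$. Within each residue class of $k$ modulo $2S+2$, the $z_{jk}^0(h)$ depend on disjoint sets of cells and are independent.

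The sets $\{k:w_{jk}\in\mathcal I\}$ coincide with the sets cut out by intervals from the nonrandom numbers $\theta_{jk}$. At most $N^2$ of them are nonempty. Apply Hoeffding's inequality in each residue class, to each such set and to each $t$ with $n\Phi(t)\in\{1,\dots,n-1\}$. By monotonicity in $t$, on an overwhelming event and for all $h\in\mathcal H_n$,

$$D(w_{j\cdot},z^0_{j\cdot}(h))\le C\ell N^{-1/2}+C\ell^{3/2}\epsilon^5+1/n .$$

Since $\Phi$ is Lipschitz, (5.8) shows that passing from $z^0(\hat h)$ to $z$ adds at most $n^{-c}$. For $N\ge\epsilon^{-10}$, the total is at most $\epsilon^4$.

(iv) Let $\bar\Delta=n^{-1}\sum\Delta_i$. Then $\hat\theta_0=n^{-1}\sum f(i/n)+\hat x$, where $\hat x$ is the root of the decreasing function

$$x\mapsto n^{-1}\sum_i\chi(Z_i+\Delta_i-\bar\Delta-x).$$

Put $a_\chi=E\chi'(Z_1)$, so that $a_\chi\ge\frac34\chi'(K_0)$. We expand around $Z_i$ and use (A3), Hoeffding's inequality and (5.5) with $c_i=n^{-1/2}$. On an overwhelming event, for $|x|\le1$, the function equals

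$$-a_\chi x+O(\ell/\sqrt n+\|\Delta\|^2+x^2).$$

Thus $|\hat x|\le C(\ell/\sqrt n+\|\Delta\|^2)$. Now apply (5.4) and Lemma 1. $\square$

The next lemma is deterministic and concerns one level. We omit the index $j$ and write $N=2^j\le n$.

LEMMA 5. *Let $y_k=w_k+z_k+e_k$, where $|w_k|\le n$ and $|z_k|\le\ell$, and let $\hat w_k$ be given by* (2.4). *Let $G_*$ be the empirical distribution of the $w_k$, and put*

$$\bar e^2=\frac1N\sum_ke_k^2,\qquad \kappa=\frac1N\sum_k\min(w_k^2,1),\qquad \tau=\frac1N\#\{k:|w_k|>1/\epsilon\}.$$

*Then*

$$\frac1N\sum_k(\hat w_k-w_k)^2\le C(\ell^2+\bar e^2). \tag{5.9}$$

*If, moreover, $N\ge\epsilon^{-10}$, $D(w,z)\le\epsilon^4$ and $\tau+\bar e\le\delta^{10}$, then*

$$\frac1N\sum_k(\hat w_k-w_k)^2\le b(G_*,1)+\ell^C\{\min(\delta^{1/4},\kappa)+\bar e^2\}+\frac1n. \tag{5.10}$$

PROOF. *Step 1: pointwise bounds.* For a prior $G$, let $u=\ln(\phi*G)$, so that $u\le0$. We have $u'(y)=E(w-y\mid y)$ and $u''(y)=\operatorname{Var}(w\mid y)-1$. Also, $E(e^{(w-y)^2/2}\mid y)\le e^{-u(y)}$. As in [17], Jensen's inequality gives

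$$(u')^2+|u''|\le1+2|u|. \tag{5.11}$$

Write $\phi_H=\phi*G_H$, $u_H=\ln\phi_H$, $\phi_*=\phi*G_*$ and $u_*=\ln\phi_*$. Then $t_H(y)=y+u_H'(y)$. Since $\phi_H(y)\ge c\pi_n/(1+y^2)$,

$$|u_H(w+z)|\le C(\ell^2+|z|)\qquad\text{for }|w|\le n,\ z\in\mathbb R. \tag{5.12}$$

Consequently, for every $H$,

$$(t_H(y_k)-w_k)^2\le C(\ell^2+e_k^2). \tag{5.13}$$

Put $Q(H)=N^{-1}\sum_k(t_H(y_k)-w_k)^2$. By convexity, the left-hand side of (5.9) is at most $\int Q(H)\,\Pi_j(dH)$. This proves (5.9).

We next bound $Q(H_0)$. Since $x$ times the Cauchy density is bounded, $|t_{H_0}(y)|\le C\pi_ne^{y^2/2}$. If $|w_k|\le1$ and $|e_k|\le1$, then $|y_k|\le\ell+2$, and hence $|t_{H_0}(y_k)|\le e^{-\ell^2/3}$. Using (5.13) for the other indices, we get

$$Q(H_0)\le C\ell^2(\kappa+\bar e^2)+2e^{-2\ell^2/3}. \tag{5.14}$$

*Step 2: a uniform law of large numbers.* From now on, assume the hypotheses of (5.10). Put

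$$L(H)=\frac1N\sum_ku_H(y_k),\qquad L_*=\int u_*\phi_*,\qquad \mathrm{KL}(H)=\int(u_*-u_H)\phi_*\ge0 .$$

We claim that, for all $H$,

$$|L(H)-L_*+\mathrm{KL}(H)|\le\delta^9,\qquad \Big|Q(H)-b(G_*,1)-\int(u_H'-u_*')^2\phi_*\Big|\le\delta^9. \tag{5.15}$$

Let $F(w,z)$ be either $u_H(w+z)$ or $(z+u_H'(w+z))^2$. The two expressions in (5.15) are the absolute values of

$$\frac1N\sum_k\{F(w_k,z_k+e_k)-EF(w_k,\zeta)\}.$$

For the second, we have used the fact that the excess Bayes risk of a rule is its mean squared distance from the Bayes rule.

By (5.11) and (5.12), $F$ and its first partial derivatives are bounded by $\ell^C(1+z^2)$ for $|w|\le n$. Deleting $e_k$ changes the $k$th term by at most $\ell^C(|e_k|+e_k^2)$; to see this, treat $|e_k|\le1$ and $|e_k|>1$ separately. The total cost is at most $\ell^C\bar e$. Deleting the terms with $|w_k|>1/\epsilon$ costs at most $\ell^C\tau$.

Divide $[-1/\epsilon,1/\epsilon]$ into at most $3\epsilon^{-2}$ intervals $\mathcal I$ of length at most $\epsilon$. Replacing each $w_k\in\mathcal I$ by a fixed point $w_{\mathcal I}\in\mathcal I$ costs at most $\ell^C\epsilon$. After integration by parts, the contribution of $\mathcal I$ is

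$$-\int\partial_zF(w_{\mathcal I},t)\,\frac1N\sum_{k:\,w_k\in\mathcal I}\big(1\{z_k\le t\}-\Phi(t)\big)\,dt .$$

The normalized sum is at most $\epsilon^4$ in absolute value, and at most $\Phi(-|t|)$ when $|t|>\ell$. So the contribution is at most $\ell^C\epsilon^4$. The total error is at most $\ell^C(\bar e+\tau+\epsilon)\le\delta^9$, which proves (5.15).

*Step 3: from divergence to regret.* Put $v=u_*-u_H$ and $v_1=v''+v'u_*'$. Integration by parts and the Cauchy–Schwarz inequality give

$$\int(v')^2\phi_*=-\int vv_1\phi_*\le\Big(\int|v|\phi_*\Big)^{1/2}\Big(\int|v|v_1^2\phi_*\Big)^{1/2}.$$

The boundary terms vanish because $\phi_*$ has Gaussian tails and the other factors grow polynomially.

Since $\phi_*(w_k+z)\ge\phi(z)/N$, we have $|u_*(w_k+z)|\le\ell+1+z^2/2$. Together with (5.11) and (5.12), this shows that $\int|v|v_1^2\phi_*$ and $\mathrm{KL}(H)$ are at most $\ell^C$. By $\ln x\le x-1$ and Pinsker's inequality,

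$$\int|v|\phi_*\le\mathrm{KL}(H)+2\int(\phi_H-\phi_*)_+\le\mathrm{KL}(H)+\sqrt{2\,\mathrm{KL}(H)}.$$

Hence (5.15) yields

$$Q(H)\le b(G_*,1)+\ell^C\,\mathrm{KL}(H)^{1/4}+\delta^9. \tag{5.16}$$

*Step 4: two choices of $H$.* Let $H$ be the empirical distribution of grid points $x_k$, $0\le k<N$. By joint convexity, $\mathrm{KL}(H)$ is at most the average over $k$ of the Kullback–Leibler divergence of $\phi(\cdot-w_k)$ from $(1-\pi_n)\phi(\cdot-x_k)+\pi_n\,\phi*\xi$. Keeping only one of the two components gives

$$\mathrm{KL}(H)\le\frac1N\sum_k\min\{(w_k-x_k)^2/2+2\pi_n,\ C\ell^2\}.$$

Take first $x_k=0$, and then $x_k$ a grid point nearest to $w_k$. Calling the second distribution $H_1$, we obtain

$$\mathrm{KL}(H_0)\le C\ell^2\kappa+2\pi_n,\qquad \mathrm{KL}(H_1)\le\epsilon^2+2\pi_n+C\ell^2\tau\le\delta^9. \tag{5.17}$$

*Step 5: the posterior.* Before normalization, $\Pi_j$ is the sum of an atom at $H_0$ of mass $e^{N(\delta+L(H_0))}$ and a diffuse part $e^{NL(H)}\Pi_0(dH)$.

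The grid has $M\le3\epsilon^{-2}$ points. The set $\{H:H\ge(1-\epsilon)H_1\}$ is a copy of the simplex scaled by $\epsilon$, so its $\Pi_0$-probability is $\epsilon^{M-1}$. On this set, $\phi_H\ge(1-\epsilon)\phi_{H_1}$. By (5.15), (5.17) and $N\ge\epsilon^{-10}$, the mass of the diffuse part is at least

$$\epsilon^{M-1}(1-\epsilon)^Ne^{NL(H_1)}\ge e^{N(L_*-3\delta^9)}.$$

By (5.15), it is also at most $e^{N(L_*+\delta^9)}$. Using (5.15) once more, we see that each of the following has posterior probability at most $e^{-N\delta^9}\le e^{-\ell^2}$:

(a) the diffuse part restricted to $\{H:\mathrm{KL}(H)>\delta^8\}$;

(b) the atom, if $\mathrm{KL}(H_0)>2\delta$;

(c) the whole diffuse part, if $\mathrm{KL}(H_0)\le\delta/2$.

By (5.13), these contribute at most $C\ell^2e^{-\ell^2}$ to $\int Q\,d\Pi_j$.

Outside (a) and (b) we have $\mathrm{KL}(H)\le2\delta$. So (5.16) gives

$$\int Q\,d\Pi_j\le b(G_*,1)+\ell^C\delta^{1/4}.$$

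To obtain the bound in terms of $\kappa$, we use (5.14) for the atom. If $\mathrm{KL}(H_0)\le\delta/2$, the diffuse part is covered by (c). Otherwise, (5.17) gives $\kappa\ge c\delta/\ell^2$. Then, on the diffuse part outside (a), (5.16) gives

$$Q(H)\le b(G_*,1)+\ell^C\delta^2\le b(G_*,1)+\kappa .$$

In both cases, $\int Q\,d\Pi_j\le b(G_*,1)+\ell^C(\kappa+\bar e^2)+1/n$. The two bounds together prove (5.10). $\square$

PROOF OF THEOREM 2. We work on the event of Lemma 4 and put $s=\hat\sigma/\sqrt n$. Then $|w_{jk}|\le n$ and $N(s)\le\ell^CN^*$. By (5.1) and Lemma 4, the quantities of Lemma 5 at level $j$ satisfy

$$\kappa_j\le\ell^C(N^*/2^j)^\alpha,\qquad \tau_j\le\epsilon^{\bar p}\ell^C(N^*/2^j)^\alpha,\qquad \sum_{j\in\mathcal J}2^j\bar e_j^2\le n^{-c}N^*.$$

The hypotheses of (5.10) therefore hold at every level $j\in\mathcal J$ with $2^j\ge\delta N^*$. We apply (5.10) at these levels and (5.9) at the coarser ones. By (5.3),

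$$\sum_{j\in\mathcal J}\sum_k(\hat w_{jk}-w_{jk})^2\le s^{-2}\mathcal R(f,s)+\ell^CN^*\big(\delta+\delta^{(1-1/\alpha)/4}+n^{-c}\big)+2 .$$

Multiply by $s^2\le\sigma^2/n$, and use Lemma 2(i) and (5.2). With $\hat\theta_{jk}=0$ for $j\notin\mathcal J$, we get

$$\sum_{j,k}(\hat\theta_{jk}-\theta_{jk})^2\le\mathcal R(f,\sigma/\sqrt n)+C\delta^c\rho_n .$$

If $\chi=\tanh$, the constant term is controlled by Lemma 4(iv). If $\chi(z)=z$, its mean squared error is at most $C/n+\|\omega\|^2\le n^{-c}\rho_n$.

Since $\|f\|_\infty\le\ell$, the truncation in (2.5) does not increase the loss. It also bounds the loss by $4\ell^2$, so the complement of the overwhelming event contributes at most $C\ell^2e^{-c\ell^2}$. This proves (3.4). $\square$

The lower bounds in Theorems 1 and 3 rest on one reduction.

LEMMA 6. *Fix $P$, $\sigma>0$ and a sequence of estimators $\tilde f$, and put $s=\sigma/\sqrt n$. For $T>0$, let $\tilde w_{jk}$ be $\langle\tilde f,\psi_{jk}\rangle/s$ truncated to $[-T,T]$. Suppose that, for all fixed $K$ and $T$,*

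$$\int E_{f_0+sw\psi_{jk}}(\tilde w_{jk}-w)^2\,G(dw)\ge b(G,1)-o(1), \tag{5.18}$$

*uniformly over $j\in\mathcal W_K$, $k$, distributions $G$ on $[-T,T]$ and continuous $f_0$ orthogonal to $\psi_{jk}$. Then $R_n(\{P\},\tilde f)\ge(1-o(1))\mathcal R(s)$.*

PROOF. Choose $f_n\in\mathcal B$ with $\mathcal R(f_n,s)\sim\mathcal R(s)$, and denote its coefficients by $\theta_{jk}$. Fix $\lambda\in(0,1)$. For $j\in\mathcal W_K$, let $G_j$ be the empirical distribution of the numbers $\lambda(\theta_{jk}/s)1\{|\theta_{jk}|\le Ts\}$.

By (5.1), the indicator vanishes for a fraction at most $C_KT^{-\bar p}$ of the indices. By Lemma 2(i), multiplying the parameter by $\lambda$ leaves at least $\lambda^2$ times the Bayes risk. Hence Lemma 2(ii) and (iii) give

$$s^2\sum_{j\in\mathcal W_K}2^jb(G_j,1)\ge\lambda^2\big\{\mathcal R(f_n,s)-C2^{-cK}\rho_n-C_KT^{-\bar p/2}\rho_n\big\}. \tag{5.19}$$

Consider the random function $f=s\sum_{j\in\mathcal W_K}\sum_kw_{jk}\psi_{jk}$, where the $w_{jk}\sim G_j$ are independent. For $p<\infty$, its Besov norm is the $\ell_q$ norm of the at most $2K+1$ numbers

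$$2^{j(r+1/2)}s\Big(2^{-j}\sum_k|w_{jk}|^p\Big)^{1/p}.$$

The factors $2^{j(r+1/2)}s$ are bounded. By Chebyshev's inequality, each average differs from $\int|w|^pdG_j$ by $o_P(1)$. So the norm is at most $\lambda A+o_P(1)$. For $p=\infty$, it is surely at most $\lambda A$. In both cases, $\Pr(f\notin\mathcal B)\to0$.

The quantity $s^2\sum_{j\in\mathcal W_K}\sum_k(\tilde w_{jk}-w_{jk})^2$ is at most $\|\tilde f-f\|^2$, and also at most $C_{K,T}\rho_n$. Its expectation under the prior is therefore at most $R_n(\{P\},\tilde f)+o(\rho_n)$.

For each $(j,k)$, condition on all the other coefficients and apply (5.18). This bounds the same expectation from below by the left-hand side of (5.19), minus $o(\rho_n)$. Let $n\to\infty$, then $T\to\infty$, then $K\to\infty$, and finally $\lambda\to1$. Since $\mathcal R(s)\asymp\rho_n$, the lemma follows. $\square$

PROOF OF THEOREM 1. By Theorem 2, $R_n(\mathcal P,\hat f)\le\mathcal R(\sigma/\sqrt n)+o(\rho_n)$ for every $\sigma^2>1/I$. If $I=\infty$, let $\sigma\to0$ and use Lemma 2(ii). If $I<\infty$, let $\sigma^2\downarrow1/I$ and use Lemma 2(i) and (ii). This gives

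$$R_n(\mathcal P,\hat f)\le(1+o(1))\mathcal R(1/\sqrt{nI}).$$

For the lower bound, fix $P\in\mathcal P$ with $I(P)<\infty$ and density $\eta$, and put $\sigma^2=1/I(P)$. We verify (5.18) for an arbitrary sequence of estimators.

After $f_0$ is subtracted, the observations are $Z_i+\sigma wc_i$, where $c_i=\psi_{jk}(i/n)/\sqrt n$. By (2.1), $\max_i|c_i|\to0$ and $\sum c_i^2\to1$, uniformly for $j\in\mathcal W_K$. Let $\Lambda_n(w)=\prod_i\eta(Z_i-\sigma wc_i)/\eta(Z_i)$. Local asymptotic normality of a location family with finite information ([14], Chapter VI) states that, under $w=0$,

$$\ln\Lambda_n(w)=w\Gamma_n-w^2/2+o_P(1),\qquad \Gamma_n=-\sigma\sum_ic_i\frac{\eta'}{\eta}(Z_i)\Rightarrow N(0,1).$$

This holds along every sequence of indices $(j,k)$ with $j\in\mathcal W_K$ and every bounded sequence of values $w$. It is therefore uniform in these quantities.

Fix $B>0$. The left-hand side of (5.18) is at least

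$$E_0\int(\tilde w_{jk}-w)^2\min(\Lambda_n(w),B)\,G(dw)\ge E_0\Psi_G(\Gamma_n)-o(1),$$

where

$$\Psi_G(y)=\min_{|x|\le T}\int(x-w)^2\min(e^{wy-w^2/2},B)\,G(dw).$$

The functions $\Psi_G$ are bounded by $4T^2B$ and have Lipschitz constant at most $4T^3B$. Hence $E_0\Psi_G(\Gamma_n)=E\Psi_G(\zeta)+o(1)$, uniformly in $G$.

Without the truncation at $B$, $E\Psi_G(\zeta)$ would equal $b(G,1)$. Since $(x-B)_+\le x^2/B$, the truncation costs at most $4T^2e^{T^2}/B$. Letting $B\to\infty$ proves (5.18).

Lemma 6 now gives $R_n^*(\mathcal P)\ge(1-o(1))\mathcal R(1/\sqrt{nI(P)})$. Finally, let $I(P)\downarrow I$ and use Lemma 2(i). $\square$

PROOF OF THEOREM 3. We verify (5.18), with $\sigma^2$ the variance of $P$. Omit the indices $j,k$. Under $f_0+sw\psi_{jk}$,

$$\sigma^{-1}\sum_i\gamma_iY_i=\mathrm{const}+w\,n^{-1/2}\sum_i\gamma_i\psi_{jk}(i/n)+\sigma^{-1}\sum_i\gamma_iZ_i,$$

where the constant depends only on $f_0$ and the weights. By (3.5), the coefficient of $w$ tends to $1$, $\sum\gamma_i^2\to1$ and $\max|\gamma_i|\to0$. So the last term converges weakly to $N(0,1)$.

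Stam's inequality [25] says that the reciprocal of the Fisher information is superadditive for sums of independent variables. The information of the last term is therefore bounded. Its densities $\eta_n$ thus satisfy $\int|\eta_n'|\le C$, so convolution with $N(0,t^2)$ changes them by at most $Ct$ in $L^1$. For fixed $t$, the convolved densities converge in $L^1$, by weak convergence and Scheffé's lemma. Hence $\eta_n\to\phi$ in $L^1$.

The statistic is therefore within $o(1)$ of $N(\mathrm{const}+w,1)$ in total variation, uniformly for $|w|\le T$ and $j\in\mathcal W_K$. As the loss is at most $4T^2$, (5.18) holds. Lemma 6 gives the first assertion.

If $P$ is not normal, the information inequality is strict, so $t=\sigma\sqrt{I(P)}>1$. Now put $s=1/\sqrt{nI(P)}$, and choose $f_n\in\mathcal B$ with $\mathcal R(f_n,s)\sim\mathcal R(s)$. Write $b_j=b(G_{f_n,j},s)$. By Lemma 2(ii), there is a fixed $K$ such that $\sum_{j\in\mathcal W_K}2^jb_j\ge c\rho_n$. Lemma 2(iv) and the Cauchy–Schwarz inequality give

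$$\mathcal R(f_n,ts)-\mathcal R(f_n,s)\ge\frac{1-t^{-2}}{s^2}\sum_{j\in\mathcal W_K}2^jb_j^2\ge\frac{cn\rho_n^2}{N^*}=c\rho_n .$$

Since $ts=\sigma/\sqrt n$, and $R_n^*(\{P\})\sim\mathcal R(s)\asymp\rho_n$ by Theorem 1, the second assertion follows. $\square$
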